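\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}
\newtheorem{lema}{Lemma}
\newtheorem{propo}{Proposition}
\newtheorem*{CZ}{Calder\'on-Zygmund theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title[Hermite square function estimates in UMD spaces]
{A short proof of the Hermite square function estimates in UMD spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $B$ be a UMD Banach space and $H=L^2((0,\infty),\frac{dt}{t})$. Betancor, Castro, Curbelo, Fari\~na and Rodr\'{\i}guez-Mesa proved that the fractional derivatives of the Hermite Poisson semigroup, measured in $\gamma(H,B)$, give equivalent norms on $L^p(\R^n,B)$, $1<p<\infty$, and satisfy weak type $(1,1)$ and Hardy space estimates. We give a short proof of the whole theorem. The central $L^2$ estimate is obtained directly from the martingale definition of UMD, by computing the $\gamma$-norm in a Haar basis of $H$. The proof needs no localization, no comparison with the Laplacian, no Fourier multiplier theorem and no holomorphic functional calculus.
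\end{abstract}

\maketitle

\section{Introduction}

Whether the Hilbert transform is bounded on $L^p(\R,B)$, $1<p<\infty$, depends on the geometry of the complex Banach space $B$. By the theorems of Burkholder \cite{Bu} and Bourgain \cite{Bo}, it is bounded exactly when there exists $\beta<\infty$ such that
\begin{equation}\label{umd}
\Big\|\sum_\nu\theta_\nu d_\nu\Big\|_{L^2(\Omega,B)}\leq\beta\Big\|\sum_\nu d_\nu\Big\|_{L^2(\Omega,B)}
\end{equation}
for every finite $B$-valued martingale difference sequence $(d_\nu)$ on a probability space $\Omega$ and all numbers $\theta_\nu\in[-1,1]$. Such a space is called UMD, and its dual $B^*$ is then UMD too (\cite[Chapter 4]{HNVW}).

Let $\mathcal{L}=-\Delta+|x|^2$ be the Hermite operator on $\R^n$, $n\geq1$. The Hermite polynomials $H_k$, $k\in\mathbb{N}^n$, are determined by
\begin{equation}\label{gen}
e^{2z\cdot x-|z|^2}=\sum_{k\in\mathbb{N}^n}H_k(x)\frac{z^k}{k!},\quad x,z\in\R^n.
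\end{equation}
Normalizing the functions $H_k(x)e^{-|x|^2/2}$ gives an orthonormal basis $\{h_k\}$ of $L^2(\R^n)$. Hence the finite sums $\sum_kh_kb_k$, $b_k\in B$, which we call \emph{Hermite sums}, are dense in $L^2(\R^n,B)$.

Fix $\alpha>-n$ and put $\lambda_k=2|k|+n+\alpha$. The heat semigroup $\{W_u\}_{u>0}$ of $\mathcal{L}+\alpha$ satisfies $W_uh_k=e^{-\lambda_ku}h_k$, and its kernel is given by Mehler's formula (\cite[(1.1.36)]{Th}):
\begin{equation}\label{mehler}
W_u(x,y)=\frac{e^{-\alpha u}e^{-q/4}}{(2\pi\sinh2u)^{n/2}},\qquad q=|x-y|^2\coth u+|x+y|^2\tanh u.
\end{equation}
The corresponding Poisson semigroup is
\begin{equation}\label{sub}
P_tf(x)=\frac{t}{\sqrt{4\pi}}\int_0^\infty u^{-\frac32}e^{-\frac{t^2}{4u}}W_uf(x)\,du,\quad t>0,
\end{equation}
and $P_th_k=e^{-t\sqrt{\lambda_k}}h_k$. For $\sigma>0$ and $m=\lfloor\sigma\rfloor+1$, the fractional derivative of Segovia and Wheeden \cite{SW} is
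$$
\partial_t^\sigma F(t)=\frac{e^{-i\pi(m-\sigma)}}{\Gamma(m-\sigma)}\int_0^\infty F^{(m)}(t+s)s^{m-\sigma-1}ds.
$$
We study the operator
$$
\mathcal{G}_{\mathcal{L}+\alpha,\sigma,B}(f)(x,t)=t^\sigma\partial_t^\sigma P_tf(x),\quad f\in L^p(\R^n,B),\;1\leq p<\infty.
$$

Its size in the variable $t$ is measured by Gaussian sums. Let $H=L^2((0,\infty),\frac{dt}{t})$, let $(e_j)_{j\geq1}$ be an orthonormal basis of $H$ consisting of real functions, and let $(\gamma_j)_{j\geq1}$ be independent standard real Gaussian variables. A bounded operator $T:H\to B$ belongs to $\gamma(H,B)$ if $\sum_j\gamma_jTe_j$ converges in $L^2(\Omega,B)$, and $\|T\|_{\gamma(H,B)}$ is the norm of this sum. The choice of the basis is immaterial (see \cite{Ne}). A strongly measurable function $F:(0,\infty)\to B$ such that $\langle F,b^*\rangle\in H$ for all $b^*\in B^*$ is identified with the operator $h\mapsto\int_0^\infty F(t)h(t)\frac{dt}{t}$, where the integral is a weak one.

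We write $H^1(\R^n,B)$ for the atomic Hardy space. An atom is a $B$-valued function with integral zero, supported in a ball $Q$ and bounded in norm by $1/|Q|$. The space consists of the sums $\sum_\nu c_\nu f_\nu$ of atoms $f_\nu$ with $\sum_\nu|c_\nu|<\infty$, normed by the infimum of $\sum_\nu|c_\nu|$.

Our purpose is to give a simple proof of the following result of Betancor, Castro, Curbelo, Fari\~na and Rodr\'{\i}guez-Mesa.

\begin{teo}[{\cite[Theorem 1]{BCCFR}}]\label{Teo1}
Suppose that $B$ is a UMD space, $\alpha>-n$ and $\sigma>0$. Then $\mathcal{G}_{\mathcal{L}+\alpha,\sigma,B}$ maps boundedly
\begin{enumerate}
\item[$(i)$] $L^p(\R^n,B)$ into $L^p(\R^n,\gamma(H,B))$, for $1<p<\infty$;
\item[$(ii)$] $L^1(\R^n,B)$ into $L^{1,\infty}(\R^n,\gamma(H,B))$;
\item[$(iii)$] $H^1(\R^n,B)$ into $L^1(\R^n,\gamma(H,B))$.
\end{enumerate}
In addition, for $1<p<\infty$,
\begin{equation}\label{equiv}
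\|f\|_{L^p(\R^n,B)}\sim\|\mathcal{G}_{\mathcal{L}+\alpha,\sigma,B}(f)\|_{L^p(\R^n,\gamma(H,B))},\quad f\in L^p(\R^n,B).
\end{equation}
\end{teo}

The other two theorems of \cite{BCCFR} are deduced there from this one and from known results on Hermite Riesz transforms. We do not repeat those deductions.

The difficulty of Theorem \ref{Teo1} lies in the case $p=2$ of $(i)$. In \cite{BCCFR} this case is transferred to the Ornstein-Uhlenbeck setting, where the operator is split into a global and a local part. The global part requires pointwise estimates for the Ornstein-Uhlenbeck kernel. The local part is compared, in two stages, with the Euclidean square function. That function is controlled by a theorem of Kaiser and Weis \cite{KW}, which in turn rests on a vector-valued Mikhlin theorem. The later treatment of the heat semigroup in \cite{BCFR} compares the Hermite operator directly with the Laplacian, but it still needs localization and \cite{KW}.

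There are also two general theories. Hyt\"onen \cite{Hy} extended the Littlewood-Paley theory of Stein \cite{St} to UMD spaces for subordinated diffusion semigroups. As noted in \cite{BCFR}, this does not directly cover the Hermite semigroup, which is not conservative. Alternatively, the $L^2$ estimate follows by combining the $H^\infty$-calculus of Hieber and Pr\"uss \cite{HP} with the square function estimates of Kalton and Weis \cite{KaW}; see \cite{Ne2} for a recent refinement of that calculus for the Ornstein-Uhlenbeck operator. This deduction is brief, but the results it quotes depend on a dilation theorem, transference, a vector-valued multiplier theorem and the theory of cotype.

Our proof of the $L^2$ estimate starts from \eqref{umd} and uses none of these results. There is one explicit function $a$ such that
$$
(t\sqrt\lambda)^\sigma e^{-t\sqrt\lambda}=\int_0^\infty a(t/\sqrt u)\,\lambda e^{-\lambda u}\,du,\quad t,\lambda>0.
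$$
In the Haar basis of the variable $\log t$, the coefficients of all the dilates of $a$ are bounded in $\ell^1$. So any sum, with arbitrary signs, of the Haar coefficients of the square function is a multiplier of Laplace transform type with a uniformly bounded symbol. Such a multiplier is controlled by a martingale transform, and it remains to average over the signs. The resulting $L^2$ bound is $C_\sigma\beta^2$, independently of $n$ and $\alpha$.

The ingredients have clear precedents, and our contribution is the way they are combined. The martingale treatment of multipliers of Laplace transform type (Lemma \ref{Laplace}) goes back to Rota \cite{Ro} and Stein \cite{St}; for UMD spaces see \cite{Hy} and \cite{HLN}. Deducing a square function estimate from absolutely summable coefficients is the $\ell_1$-frame principle of Haak and Haase \cite{HH}, who build on \cite{KaW} and apply it to holomorphic calculi. Lemma \ref{Haar} is a classical property of Haar series. Lemma \ref{Gauss} is usually derived from finite cotype and the Maurey-Pisier theorem \cite{MP}; we include a direct proof. Finally, we follow \cite{BCCFR} in obtaining the rest of the theorem from Calder\'on-Zygmund theory and polarization.

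Section 2 contains the proof. The letter $C$ denotes a positive constant, not necessarily the same at each occurrence.

\section{Proof of Theorem \ref{Teo1}}

The proof has three steps, preceded by a formula for our operator.

The operator $D=e^{-i\pi\sigma}t^\sigma\partial_t^\sigma$ preserves real functions and commutes with the dilations $t\mapsto ct$, $c>0$. A unimodular factor changes no norm, so we work with
$$
Gf(x,t)=DP_tf(x)=e^{-i\pi\sigma}\mathcal{G}_{\mathcal{L}+\alpha,\sigma,B}(f)(x,t).
$$

Let $\nabla$ be the gradient in $(x,y)$. We shall use the bound
\begin{equation}\label{heat}
|\nabla^lW_u(x,y)|\leq Cu^{-\frac{n+l}{2}}e^{-\frac{|x-y|^2}{8u}},\quad l=0,1.
\end{equation}
Indeed, in \eqref{mehler} we have $|\nabla q|^2\leq8q\coth u$, so that $|\nabla^le^{-q/4}|\leq C(\coth u)^{l/2}e^{-q/8}$. Moreover, $q\geq|x-y|^2/u$, and $e^{-\alpha u}(\sinh2u)^{-n/2}(\coth u)^{l/2}\leq Cu^{-(n+l)/2}$ because $\alpha>-n$.

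\begin{lema}\label{formula}
Let $\phi(t)=\pi^{-1/2}\int_t^\infty e^{-r^2/4}dr$ and $a=D\phi$. Then
\begin{equation}\label{abound}
|a(t)|+|ta'(t)|\leq Ct^\sigma e^{-t^2/8},\quad t>0,
\end{equation}
and, for every $f\in L^p(\R^n,B)$, $1\leq p<\infty$,
\begin{equation}\label{rep}
Gf(x,t)=\int_0^\infty\partial_u\big[a(t/\sqrt u)\big]\,W_uf(x)\,du,\quad x\in\R^n,\;t>0.
\end{equation}
\end{lema}

\begin{proof}
For $j\geq1$, $\phi^{(j)}(t)$ is a polynomial times $e^{-t^2/4}$. Hence $|\phi^{(j)}(t+s)|\leq C_je^{-t^2/6}e^{-s^2/6}$ for $t,s>0$. The cases $j=m,m+1$ give \eqref{abound}.

Formula \eqref{sub} says that $P_tf(x)=\int_0^\infty\partial_u[\phi(t/\sqrt u)]W_uf(x)\,du$. Since $D$ commutes with dilations, \eqref{rep} follows by moving $D$ past the integral and $\partial_u$. To justify this, note that $\|W_uf(x)\|_B\leq Cu^{-n/(2p)}\|f\|_{L^p(\R^n,B)}$ by \eqref{heat}, and that
$$
\big|\partial_t^j\partial_u[\phi(t/\sqrt u)]\big|\leq C_ju^{-1-\frac j2}e^{-\frac{t^2}{8u}},\quad j\geq0.
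$$
These bounds allow differentiation under the integral signs. They also dominate the double integral in $(u,s)$ by a multiple of $\int_0^\infty(t+s)^{-m-n/p}s^{m-\sigma-1}ds<\infty$, so Fubini's theorem applies.
\end{proof}

\subsection{} We begin with the $L^2$ estimate, which rests on three elementary lemmas.

The substitution $t=e^v$ identifies $H$ with $L^2(\R)$. From now on $(e_j)_{j\geq1}$ is an enumeration of the Haar basis in the variable $v$. It consists of the functions $\chi_I$, for dyadic intervals with $|I|=1$, and $|I|^{-1/2}(\chi_{I_-}-\chi_{I_+})$, for dyadic intervals with $|I|\leq1$, where $I_-$ and $I_+$ are the left and right halves of $I$. Each $e_j$ is bounded and compactly supported in $(0,\infty)$. Thus $(F,e_j)=\int_0^\infty F(t)e_j(t)\frac{dt}{t}$ is defined for every continuous $F$, scalar or $B$-valued.

\begin{lema}\label{Haar}
For every scalar function $F\in C^1(0,\infty)$,
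$$
\sum_{j=1}^\infty|(F,e_j)|\leq\int_0^\infty\big(|F(t)|+2|tF'(t)|\big)\frac{dt}{t}.
$$
\end{lema}

\begin{proof}
Put $\tilde F(v)=F(e^v)$. The functions $\chi_I$ contribute at most $\int_\R|\tilde F|$. The other coefficients satisfy
$$
|I|^{-\frac12}\Big|\int_{I_-}\big(\tilde F(v)-\tilde F(v+|I|/2)\big)dv\Big|\leq\frac{|I|^{\frac12}}{2}\int_I|\tilde F'|.
$$
Now sum over the intervals of length $2^{-\nu}$, and use that $\frac12\sum_{\nu\geq0}2^{-\nu/2}<2$.
\end{proof}

\begin{lema}\label{Laplace}
Let $M:(0,\infty)\to[-1,1]$ be continuous. For every Hermite sum $f=\sum_kh_kb_k$,
\begin{equation}\label{mult}
\Big\|\sum_k\Big(\int_0^\infty M(u)\lambda_ke^{-\lambda_ku}du\Big)h_kb_k\Big\|_{L^2(\R^n,B)}\leq(\beta+1)\|f\|_{L^2(\R^n,B)}.
\end{equation}
\end{lema}

\begin{proof}
Let $(X_s)_{0\leq s\leq1}$ be a Brownian motion in $\R^n$, starting at $0$, with $X_s$ of covariance $\frac s2\mathrm{Id}$, and let $(\mathcal{F}_s)$ be its filtration. The density of $X_1$ is $h_0^2$, so $Jf=(f/h_0)(X_1)$ defines an isometry from $L^2(\R^n,B)$ into $L^2(\Omega,B)$.

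The increment $X_1-X_s$ is independent of $\mathcal{F}_s$, while $X_s-sX_1$ is independent of $X_1$ and has covariance $\frac{s(1-s)}{2}\mathrm{Id}$. Therefore
$$
\E\big(\E(e^{2z\cdot X_1-|z|^2}\,|\,\mathcal{F}_s)\,\big|\,X_1\big)=\E\big(e^{2z\cdot X_s-s|z|^2}\,\big|\,X_1\big)=e^{2sz\cdot X_1-|sz|^2}.
$$
At $x=X_1$ the orthogonal series \eqref{gen} converges in $L^2(\Omega)$, and $Jh_k$ is a multiple of $H_k(X_1)$. Comparing the coefficients of $z^k$, we get
$$
\E\big(\E(Jf\,|\,\mathcal{F}_s)\,\big|\,X_1\big)=JT_sf,\quad\mbox{where}\quad T_sf=\sum_ks^{|k|}h_kb_k.
$$
Conditional expectations are contractions and $s\mapsto\E(Jf\,|\,\mathcal{F}_s)$ is a martingale. So, in the norm of $L^2(\R^n,B)$, this identity and \eqref{umd} give
\begin{equation}\label{incr}
\|T_sf\|\leq\|f\|\quad\mbox{and}\quad\Big\|\sum_{\nu=1}^N\theta_\nu\big(T_{\nu/N}f-T_{(\nu-1)/N}f\big)\Big\|\leq\beta\|f\|,\quad\theta_\nu\in[-1,1].
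\end{equation}

Now put $s=e^{-2u}$, $\mu(s)=M(u)$ and $\kappa=(n+\alpha)/2>0$. Since $e^{-\lambda_ku}=s^{\kappa+|k|}$, the function on the left of \eqref{mult} equals
$$
\int_0^1\mu(s)\,\partial_s(s^\kappa T_sf)\,ds=\int_0^1\mu(s)\kappa s^{\kappa-1}T_sf\,ds+\int_0^1\mu(s)s^\kappa\,\partial_sT_sf\,ds.
$$
The first term has norm at most $\|f\|$. The second is the limit, as $N\to\infty$, of the sums in \eqref{incr}, where $\theta_\nu$ is the value of $\mu(s)s^\kappa$ at $s=(\nu-\frac12)/N$. This follows by dominated convergence, because $T_sf$ is a polynomial in $s$. Hence the second term has norm at most $\beta\|f\|$.
\end{proof}

\begin{lema}\label{Gauss}
Let $(\varepsilon_j)$ be independent symmetric random signs. For all $b_1,\dots,b_N\in B$,
$$
\Big\|\sum_{j=1}^N\gamma_jb_j\Big\|_{L^2(\Omega,B)}\leq2(\beta+1)\Big\|\sum_{j=1}^N\varepsilon_jb_j\Big\|_{L^2(\Omega,B)}.
$$
\end{lema}

\begin{proof}
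The function $\Phi(c)=\E\|\sum_j\varepsilon_jc_jb_j\|_B^2$, $c\in\R^N$, is even and convex in each variable. Hence it is nondecreasing in each $|c_j|$.

Take further independent symmetric signs $r_{j,\nu}$, $\nu\geq1$, and let $\tau_j$ be the first $\nu$ with $r_{j,\nu}=-1$. Then
$$
\sum_{\nu\leq\tau_j}r_{j,\nu}=\tau_j-2\quad\mbox{and}\quad\eta_j:=\sum_{\nu\leq\tau_j}(-1)^\nu r_{j,\nu}\in\{1,-2\}.
$$
The variables $d_\nu=(-1)^\nu\sum_j\varepsilon_jr_{j,\nu}\chi_{\{\tau_j\geq\nu\}}b_j$ form a martingale difference sequence, and their $L^2$ norms decay geometrically. By \eqref{umd} with $\theta_\nu=(-1)^\nu$ we obtain, in the norm of $L^2(\Omega,B)$,
$$
\Big\|\sum_j\varepsilon_j(\tau_j-2)b_j\Big\|\leq\beta\Big\|\sum_j\varepsilon_j\eta_jb_j\Big\|\leq2\beta\Big\|\sum_j\varepsilon_jb_j\Big\|.
$$
Thus $\|\sum_j\varepsilon_j\tau_jb_j\|\leq2(\beta+1)\|\sum_j\varepsilon_jb_j\|$. Finally, $\mathbb{P}(|\gamma_j|>v)\leq2^{-\lfloor v\rfloor}=\mathbb{P}(\tau_j>v)$ for $v\geq0$. By independence and the monotonicity of $\Phi$,
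\[
\Big\|\sum_j\gamma_jb_j\Big\|^2=\E\Phi(|\gamma_1|,\dots,|\gamma_N|)\leq\E\Phi(\tau_1,\dots,\tau_N)=\Big\|\sum_j\varepsilon_j\tau_jb_j\Big\|^2.\qedhere
\]
\end{proof}

Let $Y=L^2(\Omega,B)$. The partial sums of the series which defines the $\gamma(H,B)$-norm of $Gf(x,\cdot)$ are
$$
S_Nf(x)=\sum_{j=1}^N\gamma_jG_jf(x)\in Y,\quad\mbox{where}\quad G_jf(x)=(Gf(x,\cdot),e_j).
$$
We put $A=\int_0^\infty(|a(t)|+2|ta'(t)|)\frac{dt}{t}$. This number depends only on $\sigma$, and it is finite by \eqref{abound}.

\begin{propo}\label{L2}
For every Hermite sum $f$ and every $N\geq1$,
$$
\|S_Nf\|_{L^2(\R^n,Y)}\leq2A(\beta+1)^2\|f\|_{L^2(\R^n,B)}.
$$
\end{propo}

\begin{proof}
Let $f=\sum_kh_kb_k$. We integrate by parts in \eqref{rep}. The boundary terms vanish by \eqref{abound}, and we obtain
$$
Gf(x,t)=\sum_k\Big(\int_0^\infty a(t/\sqrt u)\lambda_ke^{-\lambda_ku}du\Big)h_k(x)b_k.
$$
Hence, for any choice of signs, $\sum_{j\leq N}\varepsilon_jG_jf$ is the function on the left of \eqref{mult} with
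$$
M(u)=\sum_{j=1}^N\varepsilon_j\big(a(\cdot/\sqrt u),e_j\big).
$$
This $M$ is real and continuous. Also $|M|\leq A$, because the bound in Lemma \ref{Haar} is invariant under dilations of $F$. Lemma \ref{Laplace}, applied to $M/A$, gives
$$
\Big\|\sum_{j=1}^N\varepsilon_jG_jf\Big\|_{L^2(\R^n,B)}\leq A(\beta+1)\|f\|_{L^2(\R^n,B)}.
$$
To finish, square this inequality, average over the signs, and apply Lemma \ref{Gauss} at each point $x$.
\end{proof}

\subsection{} We turn to $(i)$, $(ii)$ and $(iii)$. We use the following standard theorem, which holds for arbitrary Banach spaces $B$ and $Y$ (\cite{RRT}; see also \cite[Chapter 11]{HNVW}).

\begin{CZ}
Let $T:L^2(\R^n,B)\to L^2(\R^n,Y)$ be linear with norm at most $C_0$. Assume that $Tf(x)=\int R(x,y)f(y)dy$ for compactly supported $f$ and almost every $x$ outside the support of $f$, where $R$ takes values in the bounded operators from $B$ into $Y$, is $C^1$ for $x\neq y$, and satisfies $\|\nabla^lR(x,y)\|\leq C_0|x-y|^{-n-l}$, $l=0,1$. Then, for bounded $f$ with compact support and $1<p<\infty$,
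$$
\|Tf\|_{L^p(\R^n,Y)}\leq C\|f\|_{L^p(\R^n,B)},\qquad\|Tf\|_{L^{1,\infty}(\R^n,Y)}\leq C\|f\|_{L^1(\R^n,B)},
$$
and $\|Tf\|_{L^1(\R^n,Y)}\leq C$ if $f$ is an atom. The constants depend only on $C_0$, $n$ and $p$.
\end{CZ}

Define $K_t(x,y)=\int_0^\infty\partial_u[a(t/\sqrt u)]W_u(x,y)\,du$. By \eqref{heat} and \eqref{abound}, for $l=0,1$,
\begin{equation}\label{kernel}
|\nabla^lK_t(x,y)|\leq Ct^\sigma\int_0^\infty u^{-\frac{n+l+\sigma}{2}}e^{-\frac{t^2+|x-y|^2}{8u}}\frac{du}{u}\leq\frac{Ct^\sigma}{(t+|x-y|)^{n+l+\sigma}}.
\end{equation}
It follows from \eqref{rep} that $Gf(x,t)=\int K_t(x,y)f(y)dy$ for every $f\in L^p(\R^n,B)$, $1\leq p<\infty$. By \eqref{kernel}, this function is continuous in $t$, and $f\mapsto Gf(\cdot,t)$ is bounded on $L^p(\R^n,B)$ uniformly in $t$. Hence, for fixed $N$, the operator $S_N$ is continuous from $L^p(\R^n,B)$ into $L^p(\R^n,Y)$, $1\leq p<\infty$. In particular, Proposition \ref{L2} extends to all $f\in L^2(\R^n,B)$.

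The kernel of $S_N$ is
$$
R_N(x,y)b=\sum_{j=1}^N\gamma_j\big(K_\cdot(x,y),e_j\big)b,\quad b\in B.
$$
An operator $b\mapsto\sum_j\gamma_jc_jb$ from $B$ into $Y$ has norm $(\sum_j|c_j|^2)^{1/2}$. So Bessel's inequality and \eqref{kernel} give, with constants independent of $N$,
$$
\|\nabla^lR_N(x,y)\|\leq C\big\||\nabla^lK_\cdot(x,y)|\big\|_H\leq\frac{C}{|x-y|^{n+l}},\quad l=0,1.
$$
Thus the Calder\'on-Zygmund theorem applies to $S_N$, uniformly in $N$. By the continuity of $S_N$, its conclusions pass to all $f$ in $L^p(\R^n,B)$, $L^1(\R^n,B)$ and $H^1(\R^n,B)$, respectively. Since the $\gamma_j$ are independent and centered, $\|S_Nf(x)\|_Y$ is nondecreasing in $N$. By monotone convergence, its limit $S_*f(x)$ satisfies
\begin{equation}\label{max}
\begin{gathered}
\|S_*f\|_{L^p(\R^n)}\leq C\|f\|_{L^p(\R^n,B)},\quad1<p<\infty,\\
\|S_*f\|_{L^{1,\infty}(\R^n)}\leq C\|f\|_{L^1(\R^n,B)},\qquad\|S_*f\|_{L^1(\R^n)}\leq C\|f\|_{H^1(\R^n,B)}.
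\end{gathered}
\end{equation}

It remains to identify $S_*f(x)$ with the $\gamma(H,B)$-norm of $Gf(x,\cdot)$. Let $1\leq p<\infty$. If $g=\varphi b$, with $\varphi\in L^p(\R^n)$ and $b\in B$, then $S_*g=\|b\|_B(\sum_j|G_j\varphi|^2)^{1/2}$ is finite almost everywhere, and so $S_Ng(x)$ converges in $Y$ for almost every $x$. By linearity the same holds for every $g\in L^p(\R^n)\otimes B$. For $f\in L^p(\R^n,B)$ and any such $g$,
$$
\limsup_{N,N'\to\infty}\|S_Nf(x)-S_{N'}f(x)\|_Y\leq2S_*(f-g)(x),\quad\mbox{a.e. }x\in\R^n.
$$
Letting $g\to f$ and using \eqref{max}, we see that $Sf(x)=\lim_NS_Nf(x)$ exists in $Y$ almost everywhere.

At a point $x$ where this limit exists we have, for every $b^*\in B^*$,
$$
\sum_j|\langle G_jf(x),b^*\rangle|^2=\E|\langle Sf(x),b^*\rangle|^2\leq\|b^*\|_{B^*}^2\|Sf(x)\|_Y^2.
$$
Parseval's identity on each dyadic unit interval of the variable $\log t$ shows that the continuous function $\langle Gf(x,\cdot),b^*\rangle$ belongs to $H$. Thus $Gf(x,\cdot)$ defines a bounded operator from $H$ into $B$, which sends $e_j$ to $G_jf(x)$. By definition, it belongs to $\gamma(H,B)$ and
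$$
\|Gf(x,\cdot)\|_{\gamma(H,B)}=\|Sf(x)\|_Y=S_*f(x).
$$
It depends strongly measurably on $x$, because $Sf$ does and $T\mapsto\sum_j\gamma_jTe_j$ embeds $\gamma(H,B)$ isometrically in $Y$. So \eqref{max} proves $(i)$, $(ii)$ and $(iii)$.

\subsection{} The last step is the lower bound in \eqref{equiv}. Since $B^*$ is UMD, everything above applies to $B^*$-valued functions as well.

The definition of $D$ gives $Gh_k(x,t)=\psi_k(t)h_k(x)$, where $\psi_k(t)=(t\sqrt{\lambda_k})^\sigma e^{-t\sqrt{\lambda_k}}$. Hence $Sh_k=\xi_kh_k$, where the random variable $\xi_k=\sum_j\gamma_j(\psi_k,e_j)$ satisfies
$$
\E\xi_k^2=\|\psi_k\|_H^2=4^{-\sigma}\Gamma(2\sigma).
$$
By the orthonormality of $\{h_k\}$,
\begin{equation}\label{pol}
\int_{\R^n}\E\langle Sf(x),Sg(x)\rangle\,dx=4^{-\sigma}\Gamma(2\sigma)\int_{\R^n}\langle f(x),g(x)\rangle\,dx
\end{equation}
for all Hermite sums $f$ and $g$ with values in $B$ and $B^*$, respectively. By $(i)$ with $p=2$, this identity extends to all $f\in L^2(\R^n,B)$ and $g\in L^2(\R^n,B^*)$.

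Let $1<p<\infty$ and $f\in L^2(\R^n,B)\cap L^p(\R^n,B)$, and let $g$ be an integrable simple function with values in $B^*$. From \eqref{pol}, H\"older's inequality and $(i)$ for $B^*$ and $p'$, we get
$$
\Big|\int_{\R^n}\langle f(x),g(x)\rangle\,dx\Big|\leq C\|Gf\|_{L^p(\R^n,\gamma(H,B))}\|g\|_{L^{p'}(\R^n,B^*)}.
$$
Such functions $g$ are norming for $L^p(\R^n,B)$, so
$$
\|f\|_{L^p(\R^n,B)}\leq C\|Gf\|_{L^p(\R^n,\gamma(H,B))}.
$$
By density and $(i)$, this holds for every $f\in L^p(\R^n,B)$. Together with $(i)$ it gives \eqref{equiv}, and the proof of Theorem \ref{Teo1} is complete. \qed

\begin{thebibliography}{99}

\bibitem{BCCFR} J.J. Betancor, A.J. Castro, J. Curbelo, J.C. Fari\~na and L. Rodr\'{\i}guez-Mesa, \emph{Square functions in the Hermite setting for functions with values in UMD spaces}, arXiv:1203.1480.

\bibitem{BCFR} J.J. Betancor, A.J. Castro, J.C. Fari\~na and L. Rodr\'{\i}guez-Mesa, \emph{UMD Banach spaces and square functions associated with heat semigroups for Schr\"odinger and Laguerre operators}, arXiv:1209.4482.

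\bibitem{Bo} J. Bourgain, \emph{Some remarks on Banach spaces in which martingale difference sequences are unconditional}, Ark. Mat. \textbf{21} (1983), 163--168.

\bibitem{Bu} D.L. Burkholder, \emph{A geometric condition that implies the existence of certain singular integrals of Banach-space-valued functions}, Conference on harmonic analysis in honor of Antoni Zygmund, Wadsworth, 1983, 270--286.

\bibitem{HH} B.H. Haak and M. Haase, \emph{Square function estimates and functional calculi}, arXiv:1311.0453.

\bibitem{HP} M. Hieber and J. Pr\"uss, \emph{Functional calculi for linear operators in vector-valued $L^p$-spaces via the transference principle}, Adv. Differential Equations \textbf{3} (1998).

\bibitem{Hy} T. Hyt\"onen, \emph{Littlewood-Paley-Stein theory for semigroups in UMD spaces}, Rev. Mat. Iberoam. \textbf{23} (2007), 973--1009.

\bibitem{HLN} T. Hyt\"onen, S. Li and A. Naor, \emph{Quantitative affine approximation for UMD targets}, arXiv:1510.00276.

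\bibitem{HNVW} T. Hyt\"onen, J. van Neerven, M. Veraar and L. Weis, \emph{Analysis in Banach spaces}, Vols. I--III, Springer, 2016--2023.

\bibitem{KW} C. Kaiser and L. Weis, \emph{Wavelet transform for functions with values in UMD spaces}, Studia Math. \textbf{186} (2008), 101--126.

\bibitem{KaW} N. Kalton and L. Weis, \emph{The $H^\infty$-functional calculus and square function estimates}, arXiv:1411.0472.

\bibitem{MP} B. Maurey and G. Pisier, \emph{S\'eries de variables al\'eatoires vectorielles ind\'ependantes et propri\'et\'es g\'eom\'etriques des espaces de Banach}, Studia Math. \textbf{58} (1976), 45--90.

\bibitem{Ne} J. van Neerven, \emph{$\gamma$-radonifying operators: a survey}, Proc. Centre Math. Appl. Austral. Nat. Univ. \textbf{44} (2010), 1--61.

\bibitem{Ne2} J. van Neerven, \emph{Dimension-free $H^\infty$-calculus of angle $<\pi/2$ for UMD-valued Ornstein-Uhlenbeck operators}, arXiv:2609.04974.

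\bibitem{Ro} G.-C. Rota, \emph{An ``Alternierende Verfahren'' for general positive operators}, Bull. Amer. Math. Soc. \textbf{68} (1962), 95--102.

\bibitem{RRT} J.L. Rubio de Francia, F.J. Ruiz and J.L. Torrea, \emph{Calder\'on-Zygmund theory for operator-valued kernels}, Adv. Math. \textbf{62} (1986), 7--48.

\bibitem{SW} C. Segovia and R.L. Wheeden, \emph{On certain fractional area integrals}, J. Math. Mech. \textbf{19} (1969), 247--262.

\bibitem{St} E.M. Stein, \emph{Topics in harmonic analysis related to the Littlewood-Paley theory}, Annals of Mathematics Studies 63, Princeton University Press, 1970.

\bibitem{Th} S. Thangavelu, \emph{Lectures on Hermite and Laguerre expansions}, Mathematical Notes 42, Princeton University Press, 1993.

\end{thebibliography}

\end{document}
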